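\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{deft}[prop]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathbb{D}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\newcommand{\cp}{\mathbb{C}^+}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Points of localization in model spaces]
{Overcomplete reproducing kernels in model spaces: a description of the points of localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

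\begin{abstract}
For an arbitrary inner function $\theta$ we describe the boundary points at which an
overcomplete sequence of reproducing kernels of $K_\theta$ can accumulate. The criterion
compares the Clark measure of small intervals with the derivative of an entire function of
zero type at its zeros. No criterion of Ahern--Clark type exists: for a family of Blaschke
products indexed by the linear orders of $\NN$, overcompleteness occurs exactly for the
well-orders, so the property is not Borel. We also prove a sharp Carleman condition on the
zeros and the singular measure for quasi-analyticity of $K_\theta$, and show that both
properties can be lost on passing from $\theta$ to $\theta^2$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\theta$ be a nonconstant inner function in the unit disc $\DD$, let
$K_\theta=H^2\ominus\theta H^2$ be its model space, and let $k_\lambda$ be the reproducing
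kernel of $K_\theta$ at $\lambda$. A sequence of vectors is {\it overcomplete} if all its
subsequences are complete. We are concerned with the following problem of Nikolski.
\medskip

\noindent{\bf Problem.} {\it For which $\theta$ and $\zeta\in\TT$ is there a sequence
$\lambda_n\to\zeta$ such that $\{k_{\lambda_n}\}$ is overcomplete in $K_\theta$?}
\medskip

The first results are due to Chalendar, Fricain and Partington \cite{CFP}. Baranov, Hartmann
and Kellay \cite[Theorem 1.2]{BHK} proved that such a sequence exists if and only if
$K_\theta$ has {\it localization} at $\zeta$, which means that no nonzero $f\in K_\theta$
has infinitely many zeros in a Stolz angle at $\zeta$. They did not describe the points of
localization, but gave separate necessary and sufficient conditions. If $a_j$ are the zeros
and $\nu$ is the singular measure of $\theta$, it is necessary \cite[Theorem 1.3]{BHK} that
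all the Ahern--Clark sums (see \cite{AC})
\begin{equation}\label{ac}
s_n(\theta,\zeta)=\sum_j\frac{1-|a_j|^2}{|\zeta-a_j|^{2n+2}}
+\int_\TT\frac{d\nu(\tau)}{|\zeta-\tau|^{2n+2}},\qquad n\ge0,
\end{equation}
be finite. It is sufficient that $K_\theta$ be {\it quasi-analytic} at $\zeta$, that is,
that its elements be smooth on the radius $[0,\zeta]$ and determined by their derivatives at
$\zeta$. This holds, for instance, if a Clark measure has a finite exponential moment
\cite[Theorem 1.6, Corollary 1.7]{BHK}. Neither condition is a characterization.

Localization was introduced by Abakumov, Baranov and Belov \cite{ABB} for discrete Clark
measures with power separated support (see \cite{ABB2} for discrete measures in the plane).
Under that hypothesis they characterized it through the chain of de Branges subspaces, and
they described the measures for which it is of finite type.

We give a criterion which requires no hypothesis on $\theta$. It is best stated in the upper
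half-plane $\cp$. Put $\Theta(z)=\theta\big(\zeta\frac{z-i}{z+i}\big)$. The standard unitary
map of $K_\theta$ onto $K_\Theta$ takes kernels to multiples of kernels, and $\zeta$
corresponds to $\infty$ (see \cite[Section 2.3]{BHK}). The Clark measures $\sigma_\alpha$,
$\alpha\in\TT$, are defined by
$$
\rea\frac{\alpha+\Theta(z)}{\alpha-\Theta(z)}
=p_\alpha\ima z+\frac{\ima z}{\pi}\int_\RR\frac{d\sigma_\alpha(t)}{|t-z|^2},
\qquad p_\alpha\ge0 .
$$
We write $\jb{x}=2+|x|$. A function $g$ on an unbounded subset of $\RR$ {\it grows rapidly}
if $|x|^{-N}g(x)\to+\infty$ as $|x|\to\infty$, for every $N$.

\begin{deft}
Let $\cF$ be the class of entire functions $F$ of zero exponential type which are real on
$\RR$ and have infinitely many zeros, all real and simple. For a point $x$ of the zero set
$Z_F$ and for $M\ge2$ put
$$
d(x)=\min\{1,\dist(x,Z_F\setminus\{x\})\},\qquad
I_M(x)=\big[x-d(x)\jb{x}^{-M},\,x+d(x)\jb{x}^{-M}\big].
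$$
\end{deft}

\begin{deft}
Let $\sigma$ be a positive measure on $\RR$ with $\int\jb{t}^{-2}d\sigma<\infty$. A rapid
annihilator for $\sigma$ is a nonzero $u\in L^2(\sigma)$ such that $t^nu\in L^2(\sigma)$ and
$\int t^nu\,d\sigma=0$ for all $n\ge0$.
\end{deft}

Our main result is the following.

\begin{thm}\label{main}
Let $\Theta$ be a nonconstant inner function in $\cp$, let $\sigma$ be any one of its Clark
measures, and let $M\ge2$. The following statements are equivalent:
\begin{enumerate}
\item there is a sequence $\lambda_n\to\infty$ such that $\{k_{\lambda_n}\}$ is overcomplete
in $K_\Theta$;
\item $K_\Theta$ has localization at $\infty$;
\item $\sigma$ has no rapid annihilator;
\item there is no $F\in\cF$ such that
\begin{equation}\label{crit}
\sigma(I_M(x))\,F'(x)^2\quad\text{grows rapidly on }Z_F .
\end{equation}
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the theorem of \cite{BHK}, and (3) is reached by the
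lacunary products used in \cite{ABB,BHK}. The substance of the theorem is (4). Criteria for
polynomial approximation in terms of entire functions go back to de Branges \cite{dB}, who
treated the weighted uniform norm. Borichev and Sodin \cite{BS1} obtained an $L^p$ version
for discrete measures (see also Poltoratski \cite{Po}), and for power separated supports (4)
is close to their result. For a general measure, Bakan's theorem \cite{Bak} reduces the $L^2$
problem to the uniform one, but it calls for a separate entire function for each lower
semicontinuous weight in $L^2$. In (4) a single function is tested directly against $\sigma$,
which may have clustered atoms or no atoms at all.

For Blaschke products with separated zeros, the criterion can be read off from the zeros.

\begin{thm}\label{zeros}
Let $B$ be an infinite Blaschke product in $\cp$ with zeros $z_j=x_j+iy_j$, and assume that
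$|x_j-x_k|\ge c\jb{x_j}^{-L}$ for some $c>0$, $L\ge 0$ and all $j\ne k$. Then $K_B$ fails to
have localization at $\infty$ if and only if
\begin{equation}\label{critz}
\text{there is $F\in\cF$ with $Z_F\subset\{x_j\}$ such that $y_jF'(x_j)^2$ grows rapidly on $Z_F$.}
\end{equation}
\end{thm}

One would prefer a condition like the finiteness of \eqref{ac}, with no auxiliary function in
it. Our next theorem shows that there is none. Given $\psi:\NN\to[0,\infty)$, where
$\NN=\{1,2,\dots\}$, let $B_\psi$ be the Blaschke product with zeros
\begin{equation}\label{bpsi}
z_n=x_n+i\,x_n^{-2\psi(n)},\qquad x_n=2^{2^n}.
\end{equation}

\begin{thm}\label{order}
Let $\prec$ be a linear order on $\NN$ and let $\psi(n)=\#\{m\le n: m\preceq n\}$. Then
$K_{B_\psi}$ has localization at $\infty$ if and only if $\prec$ is a well-order.
Consequently, the inner functions with localization at a given point do not form a Borel set
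in the topology of locally uniform convergence.
\end{thm}

Conditions built from countably many series, integrals and limits of the zeros, the singular
measure or a Clark measure define Borel sets. In this sense the quantifier over $F$ in
Theorem \ref{main} cannot be removed. The appearance of well-orders was suggested by the
chains of subspaces in \cite{ABB}.

Finally, it is asked in \cite{BHK} whether quasi-analyticity can be characterized through the
zeros and the singular measure, in the manner of Ahern and Clark. We find the best sufficient
condition on the size of the sums \eqref{ac}.

\begin{thm}\label{carl}
{\rm (a)} If all $s_n(\theta,\zeta)$ are finite and
$\sum_{n\ge1} s_n(\theta,\zeta)^{-1/(2n)}=\infty$, then $K_\theta$ is quasi-analytic at
$\zeta$. In particular, it has localization at $\zeta$.

{\rm (b)} If $(Q_n)_{n\ge0}$ is a positive logarithmically convex sequence with
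$\sum_{n\ge1} Q_n^{-1/(2n)}<\infty$, then there are $C>0$ and a Blaschke product $\theta$
such that $s_n(\theta,\zeta)\le C^{n+1}Q_n$ for all $n$, but $K_\theta$ has no localization
at $\zeta$.
\end{thm}

A necessary and sufficient condition of this kind is impossible.

\begin{thm}\label{square}
There is a Blaschke product $\theta$ such that $K_\theta$ is quasi-analytic at $\zeta$, while
$K_{\theta^2}$ does not even have localization at $\zeta$.
\end{thm}

Squaring $\theta$ merely doubles every expression $\sum_j\Phi(a_j)+\int\Phi\,d\nu$. So
neither property is determined by the orders of magnitude of such expressions. This explains
why Theorem \ref{main} uses a Clark measure; we give no criterion in terms of the zeros and
the singular measure that is valid for every $\theta$.

Throughout, $U\lesssim V$ stands for $U\le CV$ with a constant $C$ independent of the running
variables, and $U\asymp V$ stands for $U\lesssim V\lesssim U$.

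\section{Preliminaries}

\subsection{Clark measures and rapid annihilators}
Let $\sigma=\sigma_\alpha$ and $\cC v(z)=\int\frac{v(t)}{t-z}\,d\sigma(t)$. By Clark's theorem
\cite{Cl} (see \cite{Po} for the half-plane), $K_\Theta$ consists exactly of the functions
\begin{equation}\label{clark}
f=(\alpha-\Theta)(c+\cC v),\qquad v\in L^2(\sigma),\quad c\in\CC,
\end{equation}
where $c=0$ if $p_\alpha=0$. The representation is unique.

We shall use the following remark. Let $\omega$ be a positive measure with finite moments and
let $\lambda_n\to\infty$. Then there is a subsequence, again denoted by $\lambda_k$, such that
\begin{equation}\label{sparse}
|\lambda_{k+1}|\ge4|\lambda_k|,\qquad
\int\prod_k\Big(1+\frac{|t|}{|\lambda_k|}\Big)^2d\omega(t)<\infty .
\end{equation}
Indeed, by dominated convergence we may choose $\lambda_k$ so large that the $k$-th factor
increases the integral of the partial product by at most $2^{-k}$.

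\begin{lem}\label{first}
Statements {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem \ref{main} are equivalent.
\end{lem}

\begin{proof}
If (2) holds, then $\{k_{in}\}_{n\ge 1}$ is overcomplete, so (1) holds.

$(1)\Longrightarrow(3)$. Let $u$ be a rapid annihilator and let $\lambda_n\to\infty$ be any
sequence in $\cp$. Choose a subsequence satisfying \eqref{sparse} for $\omega=|u|^2\sigma$.
Put $G(z)=\prod_k(1-z/\lambda_k)$ and let $G_n$ be the partial products. Since
$(G_n(t)-G_n(z))/(t-z)$ is a polynomial in $t$, we have $G_n\,\cC u=\cC(G_nu)$. Also
$G_nu\to Gu$ in $L^2(\sigma)$, and so $G\,\cC u=\cC(Gu)$. Thus $(\alpha-\Theta)G\,\cC u$ is a
nonzero element of $K_\Theta$ which vanishes on the subsequence.

$(3)\Longrightarrow(2)$. Suppose that a nonzero function \eqref{clark} has zeros
$\lambda_k\to\infty$ in a Stolz angle. We may assume that $|\lambda_{k+1}|\ge4|\lambda_k|$.
Since $\cC v$ tends to $0$ in the angle, we get $c=0$, $v\ne0$ and $\cC v(\lambda_k)=0$.
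Define $G$ and $G_n$ as above.

For real $t$, any subproduct of $\prod_k|1-t/\lambda_k|$ is bounded below by a fixed positive
constant. Indeed, the factors with $|\lambda_k|\le|t|/2$ are at least $1$, and those with
$|\lambda_k|\ge2|t|$ have product at least $\prod_{j\ge1}(1-2^{-j})$. There is at most one
other factor, and it is at least $\ima\lambda_k/|\lambda_k|$. Hence
$|G_n(t)|\ge c_N\jb{t}^N$ for $n\ge N$, and $u=v/G$ satisfies $t^Nu\in L^2(\sigma)$ for all
$N$. For $m<n$ the function $t^m/G_n(t)$ is a linear combination of the fractions
$(t-\lambda_k)^{-1}$, so $\int t^mv/G_n\,d\sigma=0$. By dominated convergence,
$\int t^mu\,d\sigma=0$. Thus $u$ is a rapid annihilator.
\end{proof}

\subsection{The class $\cF$}\label{classF}
By Jensen's formula, a nonzero entire function of zero type has $o(r)$ zeros in
$\{|z|\le r\}$. In particular, $\sum_{x\in Z_F}\jb{x}^{-2}<\infty$ for $F\in\cF$. The
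intervals $I_2(x)$, $x\in Z_F$, are disjoint. We may always discard finitely many zeros by
dividing $F$ by a polynomial. This changes $|F'(x)|$ by a factor comparable to a power of
$\jb{x}$ and can only enlarge the remaining intervals, so it preserves \eqref{crit}.

If $x_k\in\RR$, $|x_1|\ge1$ and $|x_{k+1}|\ge4|x_k|$, then $F(z)=\prod_k(1-z/x_k)$ belongs to
$\cF$, and
\begin{equation}\label{lac}
|F'(x_k)|\asymp\frac1{|x_k|}\prod_{j<k}\Big|\frac{x_k}{x_j}\Big| ,
\end{equation}
which grows rapidly.

The next lemma is a classical property of Hamburger functions (cf. \cite{BS1}).

\begin{lem}\label{hamb}
If $F\in\cF$ and $|F'|$ grows rapidly on $Z_F$, then $\sum_{x\in Z_F}x^n/F'(x)=0$ for all
$n\ge0$.
\end{lem}

\begin{proof}
The function $R(z)=z^n/F(z)-\sum_x\frac{x^n}{F'(x)(z-x)}$ is entire. Since
$|F(z)/(z-x)|\le\max_{|w-z|\le2}|F(w)|$, the product $RF$ has zero type, and therefore so has
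$R$. By Hadamard's factorization, $|F(iy)|$ grows rapidly, so $R(iy)\to0$ as $|y|\to\infty$.
The Phragm\'en--Lindel\"of principle gives $R=0$. It remains to let $y\to\infty$ in the
identity $iyR(iy)=0$.
\end{proof}

\begin{lem}\label{move}
Let $F\in\cF$ have zeros $x_k$, and let ${\bf t}=(t_k)$ with $t_k\in I_2(x_k)$. Then
$$
F_{\bf t}(z)=F(z)\prod_k\frac{z-t_k}{z-x_k}
$$
belongs to $\cF$, has the zeros $t_k$, and satisfies
$C^{-1}\le F_{\bf t}'(t_k)/F'(x_k)\le C$, where $C$ depends only on $F$.
\end{lem}

\begin{proof}
Put $d_k=d(x_k)$. Outside the disjoint discs $\{|z-x_k|<d_k/2\}$ the product is bounded by
$\prod_k(1+2\jb{x_k}^{-2})$. By the maximum principle, $F_{\bf t}$ has zero type. With
$\Phi_k(z)=F(z)/(z-x_k)$ we have
$$
\frac{F_{\bf t}'(t_k)}{F'(x_k)}=\frac{\Phi_k(t_k)}{\Phi_k(x_k)}
\prod_{j\ne k}\Big(1-\frac{t_j-x_j}{t_k-x_j}\Big).
$$
For $t\in I_2(x_k)$ and $j\ne k$ we have
$|t-x_j|\ge\frac34|x_k-x_j|\ge\frac34\max(d_j,d_k)$. So the $j$-th factor differs from $1$ by
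at most $\frac43\jb{x_j}^{-2}\le\frac13$, and the product lies between two positive constants.

Next, differentiate the Hadamard factorization of $\Phi_k$ logarithmically at
$t\in I_2(x_k)$. Each of the $O(\jb{x_k})$ zeros with $|x_j|\le2\jb{x_k}$ contributes
$O(1/d_k)$. Any other zero contributes
$|(t-x_j)^{-1}+x_j^{-1}|\le2\jb{x_k}x_j^{-2}$. Hence
$|\Phi_k'/\Phi_k|\lesssim\jb{x_k}/d_k$ on $I_2(x_k)$. This interval has length
$2d_k\jb{x_k}^{-2}$, so $\log(\Phi_k(t_k)/\Phi_k(x_k))$ is bounded.
\end{proof}

\section{Localization and entire functions of zero type}

In view of Lemma \ref{first}, Theorem \ref{main} follows from a statement about measures.

\begin{prop}\label{key}
Let $\sigma$ be a positive measure on $\RR$ with $\int\jb{t}^{-2}d\sigma<\infty$, and let
$M\ge2$. Then $\sigma$ has a rapid annihilator if and only if \eqref{crit} holds for some
$F\in\cF$.
\end{prop}

\noindent{\it Proof of sufficiency.}
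Let $x_k$ be the zeros of $F$ and $I_k=I_2(x_k)$. Then $\sigma(I_k)F'(x_k)^2$ grows rapidly,
and we may assume that $\sigma(I_k)>0$ for all $k$. Since $\sigma(I_k)\lesssim\jb{x_k}^2$, the
sequence $|F'(x_k)|$ grows rapidly. By Lemmas \ref{move} and \ref{hamb},
\begin{equation}\label{each}
\sum_k\frac{t_k^n}{F_{\bf t}'(t_k)}=0,\qquad n\ge0,\quad{\bf t}\in\prod_kI_k .
\end{equation}
Equip $\prod_kI_k$ with the product of the probability measures $\sigma|_{I_k}/\sigma(I_k)$.
For $s\in I_k$ let $\sigma(I_k)u(s)$ be the mean of $1/F_{\bf t}'(t_k)$ over the coordinates
$t_j$, $j\ne k$, with $t_k=s$ fixed. Put $u=0$ off $\bigcup_k I_k$. By Lemma \ref{move},
$|u|\asymp(\sigma(I_k)|F'(x_k)|)^{-1}$ on $I_k$. Thus $u\ne0$, and for each $n$
$$
\int\jb{t}^{n}|u|^2d\sigma\asymp\sum_k\frac{\jb{x_k}^n}{\sigma(I_k)F'(x_k)^2}<\infty .
$$
Integrating \eqref{each} and applying Fubini's theorem, we get $\int t^nu\,d\sigma=0$.
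\qed
\medskip

For the converse we pass to an extreme annihilating measure, as in \cite{dB}. Such a measure
is discrete, but its atoms could be too close to each other for the intervals $I_M(x)$ to
carry enough mass. We prevent this by prescribing the sign of the measure, which forces its
atoms to be separated by the zeros of one fixed entire function. Exponentially small scales
turn out to be negligible, a phenomenon known from \cite{BS2}.
\medskip

\noindent{\it Proof of necessity.}
Suppose first that $\sigma$ has an infinite moment. Then, for some $N$, we have
$\sigma([n,n+1))\ge|n|^{-N}$ for infinitely many $n\in\ZZ$. Each such interval contains a
point $x$ whose $\jb{x}^{-M}$-neighbourhood has measure $\gtrsim|x|^{-N-M}$. By \eqref{lac},
the product over a lacunary sequence of these points satisfies \eqref{crit}.

From now on, all moments of $\sigma$ are finite and $u$ is a rapid annihilator.
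\smallskip

{\it Step 1. An entire annihilator.}
Put $W(t)=1+\sum_{n\ge1}\varepsilon_n\jb{t}^n$, where the $\varepsilon_n>0$ are so small that
$W$ is continuous and $Wu\in L^2(\sigma)$. Then $W$ grows rapidly. Let $\mu=W^{-2}\sigma$. The
function $W^2u$ belongs to $L^2(\mu)$ and is orthogonal there to all polynomials.

We use two theorems of M.~Riesz \cite[Sections 2.3, 2.4]{Akh}. As the polynomials are not
dense in $L^2(\mu)$, the moment problem for $\mu$ is indeterminate. In the indeterminate case,
if $P_n$ are the orthonormal polynomials and $x_0\in\RR$, the series
$K(z)=\sum_nP_n(x_0)P_n(z)$ converges in $L^2(\mu)$ and locally uniformly in $\CC$, and its
sum has zero exponential type. Note that $\int pK\,d\mu=p(x_0)$ for every polynomial $p$.

Choose $x_0$ with $\mu(\{x_0\})=0$ and put $A(z)=c(z-x_0)K(z)$, $c>0$. The real measure
$\rho=A\mu$ annihilates the polynomials, and it is nonzero because $\int K\,d\mu=1$. Choose
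$c$ so that $|\rho|$ is a probability measure.
\smallskip

{\it Step 2. Cells.}
Let $S$ be the set of real zeros of $A$. It has $o(r)$ points in $[-r,r]$. Put
$\delta(t)=\min\{1,\dist(t,S)\}$. The sets
$$
E_{n,q}=\{t\in[n,n+1):\ 2^{-q-1}<\delta(t)\le2^{-q}\},\qquad n\in\ZZ,\quad q=0,1,\dots,
$$
form a partition of $\RR\setminus S$. The set $E_{n,q}$ is covered by $O(\jb{n})$ intervals of
length $2^{1-q}$. So we can split it into $O(\jb{n}^{M+1})$ Borel sets of diameter at most
$2^{-q-1}(\jb{n}+1)^{-M}$. Those of these sets which have positive $\sigma$-measure will be
called {\it cells}. Their union $X$ carries $|\rho|$. For a cell $J\subset E_{n,q}$ we write
$n(J)=n$. By construction,
\begin{equation}\label{cell}
\delta(t)>0\quad\text{and}\quad
J\subset\big[t-\delta(t)\jb{t}^{-M},\,t+\delta(t)\jb{t}^{-M}\big]
\qquad\text{for every }t\in\overline J .
\end{equation}
In particular, $\overline J$ lies in one component of $\RR\setminus S$.

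Put $a_J=(\int_JA^2d\mu)^{1/2}$ for $J\subset E_{n,q}$. Since $K\in L^2(\mu)$, we have
$a_J\lesssim\jb{n}$. Since $A'$ has zero type, for $q\ge1$ we also have
$|A|\lesssim2^{-q}e^{|n|}$ on $J$. Therefore
$$
\sum_{n(J)=n}a_J\lesssim\jb{n}^{M+1}\sum_{q\ge0}\min\{\jb{n},2^{-q}e^{|n|}\}
\lesssim\jb{n}^{M+3}.
$$
Let $w_n=\min_{[n,n+1]}W$. Define $\varphi$ on $X$ by
$$
\varphi(t)=\varphi_J=\big(w_{n(J)}/\sigma(J)\big)^{1/2},\qquad t\in J .
$$
The Cauchy--Schwarz inequality gives
$|\rho|(J)\le a_J\mu(J)^{1/2}\le a_J\sigma(J)^{1/2}/w_{n(J)}$. As $w_n$ grows rapidly,
$$
C_0:=\int\varphi\,d|\rho|\lesssim\sum_{n\in\ZZ}w_n^{-1/2}\jb{n}^{M+3}<\infty .
$$
We also note that
\begin{equation}\label{tight}
\text{for any $N,R>0$, only finitely many cells satisfy }\varphi_J\le R\jb{n(J)}^N .
\end{equation}
Indeed, the $\sigma$-measures of such cells are bounded away from zero, the cells are
disjoint, and $\sigma$ is finite.
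\smallskip

{\it Step 3. Extreme measures.}
Fix $m\ge1$ and consider the probability measures $\pi$ on $X$ such that
\begin{equation}\label{lp}
\int t^j\sgn A(t)\,d\pi(t)=0,\quad 0\le j<m,\qquad\int\varphi\,d\pi\le C_0 .
\end{equation}
One of them is $|\rho|$. The mean of an integrable $\RR^d$-valued function lies in the convex
hull of its values (Richter's theorem, see \cite[Theorem 1.24]{Sch}). So \eqref{lp} has a
solution with finite support. The probability measures on this finite set which satisfy the
$m$ equations in \eqref{lp} form a polytope. The minimum of $\int\varphi\,d\pi$ over it is
attained at a vertex $\pi_m$, and a vertex has at most $m+1$ atoms.

Put $\rho_m=(\sgn A)\pi_m$. The function $\int(z-t)^{-1}d\rho_m(t)$ is rational and nonzero,
has at most $m+1$ poles, and is $O(z^{-m-1})$ at infinity. Hence it equals $1/F_m$, where
$F_m$ is a real polynomial whose zeros are the atoms of $\rho_m$ and are simple. The masses
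$\rho_m(\{t\})=1/F_m'(t)$ alternate in sign, and they have the sign of $A(t)$. Consequently,
{\it each component of $\RR\setminus S$ contains at most one atom of $\rho_m$.}
\smallskip

{\it Step 4. Passage to the limit.}
Along a subsequence, $\rho_m(J)\to c_J$ for every cell $J$, and whenever $c_J\ne0$ the atom of
$\rho_m$ in $J$ converges to a point $t_J\in\overline J$. By \eqref{lp}, the sum of
$\jb{n(J)}^N|\rho_m(J)|$ over the cells with $\varphi_J>R\jb{n(J)}^N$ is at most $C_0/R$.
Together with \eqref{tight}, this gives
$$
\sum_J|c_J|=1,\qquad|c_J|\varphi_J\le C_0,\qquad\int g\,d\rho_m\to\sum_{c_J\ne0}c_Jg(t_J)
$$
for every continuous $g$ of polynomial growth.

By Step 3, distinct cells with $c_J\ne0$ lie in distinct components of $\RR\setminus S$. So
the set $\Lambda=\{t_J:c_J\ne0\}$ has $o(r)$ points in $[-r,r]$. It is infinite, because the
nonzero measure $\sum c_J\delta_{t_J}$ annihilates all polynomials.

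The functions $1/F_m$ converge locally uniformly in $\CC\setminus\RR$ to the nonzero
meromorphic function $H(z)=\sum c_J/(z-t_J)$. By Hurwitz's theorem $H$ has no zeros off $\RR$,
so $F_m\to1/H$ locally uniformly there. Since $F_m$ has only real zeros,
$|F_m(x+iy)|\le|F_m(x+i)|$ for $|y|\le1$. Thus the sequence $F_m$ is locally bounded in $\CC$,
and $F=1/H$ is entire. It is real on $\RR$, its zeros are the points of $\Lambda$, they are
simple, and $F'(t_J)=1/c_J$.

By Krein's theorem \cite[Lecture 16, Theorem 3]{Le}, an entire function whose reciprocal is
such an absolutely convergent sum of simple fractions with real poles belongs to the
Cartwright class. By the Cartwright--Levinson theorem \cite[Lecture 17]{Le}, the zeros of a
real function of that class of type $a$ have counting function $(2a/\pi+o(1))r$. Hence $F$ has
zero type, and $F\in\cF$.

Finally, let $x=t_J\in\Lambda$. A point of $S$ separates $x$ from every other point of
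$\Lambda$, so $d(x)\ge\delta(x)$. By \eqref{cell}, $J\subset I_M(x)$. Therefore
$$
\sigma(I_M(x))F'(x)^2\ge\frac{\sigma(J)}{c_J^2}\ge\frac{\sigma(J)\varphi_J^2}{C_0^2}
=\frac{w_{n(J)}}{C_0^2},
$$
which grows rapidly. This proves Proposition \ref{key} and Theorem \ref{main}.
\qed

\section{Blaschke products and well-orders}

\begin{lem}\label{discr}
Let $x_j$ be separated as in Theorem \ref{zeros}, and let $y_j>0$ be such that $1/y_j$ grows
rapidly as a function of $x_j$. Let $\tau$ be a finite positive measure which, outside a
bounded set, coincides with $\sum_j\tau_j\delta_{t_j}$, where $|t_j-x_j|\le y_j$ and
$\tau_j\asymp y_j$. Then $\tau$ has a rapid annihilator if and only if \eqref{critz} holds.
\end{lem}

\begin{proof}
If $F$ is as in \eqref{critz}, then $d(x_j)\gtrsim\jb{x_j}^{-L}$. So $t_j\in I_2(x_j)$ for all
but finitely many $x_j\in Z_F$, and Proposition \ref{key} gives a rapid annihilator.

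Conversely, let $\tau$ have a rapid annihilator, and apply Proposition \ref{key} with
$M=L+3$. For $\xi\in Z_F$ with $|\xi|$ large, $I_M(\xi)$ has positive measure and is too short
to contain two atoms. So it contains exactly one atom $t_{j(\xi)}$, and
$\tau(I_M(\xi))\asymp y_{j(\xi)}$. For two such zeros $\xi\ne\xi'$ we have
$j(\xi)\ne j(\xi')$ and $|t_{j(\xi)}-t_{j(\xi')}|\le\frac32|\xi-\xi'|$. Hence
$d(\xi)\gtrsim\jb{\xi}^{-L}$, and it follows that $x_{j(\xi)}\in I_2(\xi)$ for large $|\xi|$.
Discard the other zeros and move each $\xi$ to $x_{j(\xi)}$. By Lemma \ref{move}, the
resulting function satisfies \eqref{critz}.
\end{proof}

\noindent{\it Proof of Theorem \ref{zeros}.}
Suppose that $y_j\ge|x_j|^{-N}$ for some $N$ and infinitely many $j$. Then one of the sums
\eqref{ac} diverges, and there is no localization by \cite[Theorem 1.3]{BHK}. Also
\eqref{critz} holds, by \eqref{lac}.

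Otherwise $1/y_j$ grows rapidly. Since the $x_j$ have a counting function of polynomial
growth, $\sum_jy_j\jb{x_j}^N<\infty$ for all $N$. We may take $B=\prod_jb_j$ with
$b_j(z)=(z-z_j)/(z-\overline z_j)$. Its Clark measure $\sigma_{-1}$ consists of the masses
$2\pi/|B'(t)|$ at the real solutions of $B(t)=-1$. We show that it has the form required in
Lemma \ref{discr}.

For $t\in\RR$ let $x_j$, $j=j(t)$, be a point of the sequence nearest to $t$. Then
$|t-z_k|\gtrsim\jb{x_k}^{-L}$ for $k\ne j$. Recall that $|b_k(t)-1|=2y_k/|t-z_k|$ and
$|B'(t)|=\sum_k2y_k/|t-z_k|^2$. By dominated convergence,
$$
B(t)=b_j(t)(1+o(1)),\qquad|B'(t)|=\frac{2y_j}{|t-z_j|^2}+o(1),\qquad|t|\to\infty .
$$
Since $|1+b_j(t)|=2|t-x_j|/|t-z_j|$, every large solution of $B(t)=-1$ lies in an interval
$[x_j-y_j,x_j+y_j]$. On this interval $\arg b_j$ runs from $\pi/2$ to $3\pi/2$, and $\arg B$
is strictly increasing. So for large $j$ it contains exactly one solution $t_j$, and
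$|B'(t_j)|\asymp1/y_j$. It remains to apply Lemmas \ref{first} and \ref{discr}.
\qed
\medskip

\noindent{\it Proof of Theorem \ref{order}.}
Let $x_n$ be as in \eqref{bpsi}. A function in $\cF$ with zeros $x_{n_k}$, $n_1<n_2<\dots$, is
a constant multiple of $F(z)=\prod_k(1-z/x_{n_k})$. Since $\prod_{j<n}x_j\le x_n$, formula
\eqref{lac} gives $x_{n_k}^{k-3}\lesssim|F'(x_{n_k})|\lesssim x_{n_k}^{k-2}$. By Theorem
\ref{zeros}, $K_{B_\psi}$ fails to have localization if and only if
\begin{equation}\label{comb}
k-\psi(n_k)\to+\infty\quad\text{for some sequence }n_1<n_2<\dots
\end{equation}

Let $\prec$ be a well-order, and let $n_1<n_2<\dots$ be arbitrary. Some tail $\{n_k:k>p\}$ has
no $\prec$-greatest element. Otherwise we could take the greatest element of the sequence,
then the greatest of the later terms, and so on, and obtain an infinite descending chain.
Hence there are infinitely many $k>p$ such that $n_l\preceq n_k$ for all $p<l\le k$. For these
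$k$ we have $\psi(n_k)\ge k-p$, so \eqref{comb} fails.

If $\prec$ is not a well-order, there are integers $q_1<q_2<\dots$ with
$q_1\succ q_2\succ\dots$ Put $q_0=0$, and let $n_1<n_2<\dots$ enumerate the infinite set
$$
Y=\bigcup_{i\ge1}\{m:\ q_{i-1}<m\le q_i,\ m\preceq q_i\}.
$$
Let $q_{i-1}<n_k\le q_i$. Every $m\le n_k$ with $m\preceq n_k$ satisfies
$m\preceq q_i\prec\dots\prec q_1$, and so belongs to $Y$. The set $Y\cap[1,n_k]$ also contains
$q_1,\dots,q_{i-1}$, which are $\succ n_k$. Thus $k\ge\psi(n_k)+i-1$, and \eqref{comb} holds.

The linear orders form a compact subset of $\{0,1\}^{\NN\times\NN}$, in which the well-orders
are not a Borel set (Lusin and Sierpi\'nski, see \cite[Theorem 27.12]{Ke}). Normalize $B_\psi$
by $B_\psi(i)>0$. The number $\psi(n)$ depends only on the restriction of $\prec$ to
$\{1,\dots,n\}$, and the products converge locally uniformly, uniformly in $\psi$. So the map
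taking $\prec$ to $B_\psi$ is continuous, which proves the last assertion.
\qed

\section{Quasi-analyticity and the Ahern--Clark sums}

We use the following result \cite[Theorem 1.5, Corollary 1.7]{BHK}. Suppose that the sums
\eqref{ac} are finite and $\Theta(iy)\to1$ as $y\to+\infty$. If the polynomials are dense in
$L^2(\sigma_{-1})$, then $K_\theta$ is quasi-analytic at $\zeta$ and has localization there.
\medskip

\noindent{\it Proof of Theorem \ref{carl}.}
(a) The zeros $z_j=x_j+iy_j$ of $\Theta$ satisfy $y_j=(1-|a_j|^2)/|\zeta-a_j|^2$ and
$|z_j+i|=2/|\zeta-a_j|$. Since $s_0<\infty$, we have $\nu(\{\zeta\})=0$, and up to a
unimodular factor
$$
\Theta(z)=\prod_j\frac{z-z_j}{z-\overline z_j}\,
\exp\Big(i\int_\RR\frac{d\tilde\nu(t)}{t-z}\Big),
$$
where $\tilde\nu$ is $1+t^2$ times the image of $\nu$. Put
$$
m_k=2\sum_jy_j|z_j+i|^k+\int|t+i|^kd\tilde\nu(t).
$$
Then $m_{2n}\asymp4^ns_n(\theta,\zeta)$. The sequence $m_k$ is nondecreasing, and
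$m_km_l\le m_0m_{k+l}$ by H\"older's inequality.

Let $\eta$ be the sum of $\tilde\nu$ and the length measures on the segments
$[\overline z_j,z_j]$. For $\ima z>\sup_jy_j$ we have $\Theta(z)=e^{iU(z)}$, where
$U(z)=\int(w-z)^{-1}d\eta(w)$. As $z=iy$, $y\to+\infty$, there is an asymptotic expansion
$$
U(z)\sim-\sum_{k\ge0}c_kz^{-k-1},\qquad c_k=\int w^kd\eta(w)\in\RR,\quad|c_k|\le m_k .
$$
In particular $\Theta(iy)\to1$. Moreover,
$$
i\,\frac{1-\Theta(z)}{1+\Theta(z)}=\tan\frac{U(z)}2\sim-\sum_{n\ge0}\gamma_nz^{-n-1}
$$
with real $\gamma_n$. The left-hand side has positive imaginary part in $\cp$. By the
Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akh}, the $\gamma_n$ are the moments of its
representing measure, which is $\sigma_{-1}/\pi$.

The coefficient of $z^{-n-1}$ in $(\sum_kc_kz^{-k-1})^p$ is a sum of $\binom n{p-1}$ products,
each of modulus at most $m_0^{p-1}m_n$. The Taylor coefficients of the tangent lie in $[0,1]$.
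Hence $|\gamma_n|\le(1+m_0)^nm_n$, and $\sum_n\gamma_{2n}^{-1/(2n)}=\infty$. By Carleman's
criterion the moment problem for $\sigma_{-1}$ is determinate, and by Riesz's theorem the
polynomials are dense in $L^2(\sigma_{-1})$ (see \cite[Chapter 2]{Akh}).
\smallskip

(b) We use the classical construction of a compactly supported function in a
non-quasi-analytic class. Assume that $Q_0=1$. Put $\ell_1=\varepsilon$ and
$\ell_k=\varepsilon(Q_{k-2}/Q_{k-1})^{1/2}$ for $k\ge2$. By convexity,
$Q_1^n\le Q_n\le(Q_n/Q_{n-1})^n$. So we can choose $\varepsilon>0$ with $2\sum_k\ell_k<\pi$.
The function
$$
g(t)=\prod_{k\ge1}\Big(\frac{\sin\ell_kt}{\ell_kt}\Big)^2
$$
satisfies $0\le g(t)\le1$ and $g(t)\le Q_n|\varepsilon t|^{-2n-2}$ for all $n$. It is the
Fourier transform of a nonzero smooth function with compact support in $(-\pi,\pi)$. Thus
$\sum_{j\in\ZZ}g(j)e^{ijx}$ is not identically zero and vanishes near $x=\pi$. It follows that
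$g(j)>0$ for infinitely many $j$, and that $\sum_j(-1)^jg(j)j^n=0$ for all $n\ge0$.

Let $\Theta$ be the Blaschke product with the zeros $j+ig(j)$, where $j\in\ZZ$ and $g(j)>0$.
The bounds on $g$ give $s_n(\theta,\zeta)\le C^{n+1}Q_n$. The function $u(j)=(-1)^j$ is a
rapid annihilator for $\sum_jg(j)\delta_j$. By Lemma \ref{discr} and Theorem \ref{zeros},
there is no localization.
\qed
\medskip

\noindent{\it Proof of Theorem \ref{square}.}
Take $\Theta=B_\psi$ with the zeros $z_n=x_n+iy_n$ given by \eqref{bpsi}, where
$$
\psi(n)=2n/5\quad\text{if }3\mid n,\qquad\psi(n)=7n/6\quad\text{otherwise}.
$$

We first show that the polynomials are dense in $L^2(\sigma)$, $\sigma=\sigma_{-1}$. By the
proof of Theorem \ref{zeros}, $\sigma$ consists of finitely many atoms together with atoms
$t_l=x_l+o(1)$ of mass $\asymp x_l^{-2\psi(l)}$. Fix an atom $s$. For large $n$, let $Z_n$
consist of all atoms $a\le t_n$ other than $s$, and of the atoms $t_l$ with $n<l\le20n$ and
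$3\mid l$. Put
$$
p_n(t)=\prod_{a\in Z_n}\frac{t-a}{s-a}.
$$
Let $l>n$ and $t_l\notin Z_n$. At $t=t_l$ the factors with $a>t_l$ have modulus at most $1$.
Hence $|p_n(t_l)|\lesssim x_l^{N_l}$, where $N_l$ is the number of points of $Z_n$ below
$t_l$. If $l\le20n$, then $3\nmid l$ and $N_l\le l+C$. If $l>20n$, then
$N_l\le22n/3+C\le11l/30+C$. In both cases $N_l-\psi(l)\le C-l/30$, with $C$ independent of
$n$ and $l$. Therefore
$$
\|p_n-{\bf 1}_{\{s\}}\|^2_{L^2(\sigma)}\lesssim\sum_{l>n}x_l^{2C-l/15}\to0 .
$$
So the polynomials are dense, and $K_\theta$ is quasi-analytic at $\zeta$.

Now let $e_n=2$ if $3\mid n$ and $e_n=1$ otherwise, and put
$E(z)=\prod_n(1-z/\overline z_n)^{e_n}$. We have $\sum_{j<n}e_j=4n/3+O(1)$ and
$\prod_{j<n}x_j^{e_j}\le x_n^2$. Hence, for large $n$ and real $t$,
$$
|E(t)|\gtrsim x_n^{4n/3-C}\,|t-z_n|^{e_n},\qquad x_n/2\le|t|<x_{n+1}/2 .
$$
Also $\int_\RR|t-z_n|^{-2e_n}dt\asymp y_n^{1-2e_n}\le x_n^{12n/5}$, and $|t|\le x_n^2$ in the
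above range. Since $12/5<8/3$, the measure $|E(t)|^{-2}dt$ has finite moments. By
\eqref{sparse} there is a lacunary product $G$ with zeros on the positive imaginary axis such
that $G/E\in L^2(\RR)$.

We conclude as in the example in \cite[Section 3]{BHK}. Write
$G^*(z)=\overline{G(\overline z)}$. The functions $G$ and $E$ have order zero, and $E$ has no
zeros in $\cp$. So $G/E$ and $G^*/E$ belong to the Smirnov class, and hence to $H^2(\cp)$. The
Blaschke product $E^*/E$ divides $\Theta^2$. Thus $f=G/E$ satisfies
$$
\overline f\,\Theta^2=\frac{G^*}{E}\cdot\frac{\Theta^2}{E^*/E}\in H^2(\cp)\qquad\text{on }\RR,
$$
which means that $f\in K_{\Theta^2}$. As $f$ has infinitely many zeros on the imaginary axis,
$K_{\Theta^2}$ has no localization at $\infty$.
\qed

\end{document}
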